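\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\tIm}{\operatorname{Im}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\lls}{\preccurlyeq}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The twisted fourth moment of the zeta-function]{Exceptional eigenvalues and the twisted fourth moment of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the fourth moment of the Riemann zeta-function twisted by two Dirichlet polynomials with arbitrary complex coefficients, whenever the product $Q$ of their lengths is at most $T^{1/2-\eps}$. The error term is $O(T^{1/2+\eps}Q+T^{39/64+\eps}Q^{93/128})$ times the norms of the polynomials. This saves a power of $T$ over the theorem of Bettin, Bui, Li and Radziwi\l\l\ throughout its range, and enlarges the range when the lengths differ. For $Q\ge T^{2/5}$ it is the error term that Selberg's eigenvalue conjecture would give.

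For a sharp cutoff and a polynomial of length $N\le T^{1/4}$ we obtain the error term $O(T^{2/3+\eps}N^{4/3})$. For a single twist $(a/b)^{it}$ we extend the range $ab\le T^{2/11-\eps}$ of Hughes and Young to $ab\le T^{25/57-\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the size and the zeros of $\zeta(s)$ comes from mean values on the critical line. The second and fourth moments were evaluated by Hardy and Littlewood and by Ingham, and the sixth moment is an open problem. In many applications its place is taken by
\[
\int_0^T|\zeta(\tfrac12+it)|^4|A(\tfrac12+it)|^2\,dt,\qquad A(s)=\sum_{a\le T^\vartheta}\frac{\alpha_a}{a^s}.
\]
For $\alpha_a\ll a^\eps$ this integral was shown to be $O(T^{1+\eps})$ by Iwaniec \cite{I1} when $\vartheta<1/10$, by Deshouillers and Iwaniec \cite{DI1} when $\vartheta<1/5$, and by Watt \cite{W} when $\vartheta<1/4$. Motohashi \cite{M2} studied its spectral expansion, and Hughes and Young \cite{HY} found an asymptotic formula for $\vartheta<1/11$. Using Watt's work, Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR} proved a smoothed asymptotic formula for $\vartheta<1/4$, with the error term
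\begin{equation}\label{old}
O\big(T^{\frac12+2\vartheta+\eps}+T^{\frac34+\vartheta+\eps}\big).
\end{equation}
The second term here is the larger one for every $\vartheta<1/4$. Our aim is to reduce it, and in a wide range to remove it.

For $\ba=(\alpha,\beta,\gamma,\delta)$ write
\[
\mathcal Z_\ba(t)=\zeta(\tfrac12+\alpha+it)\zeta(\tfrac12+\beta+it)\zeta(\tfrac12+\gamma-it)\zeta(\tfrac12+\delta-it).
\]
Let $\sigma_{\alpha,\beta}(n)=\sum_{n_1n_2=n}n_1^{-\alpha}n_2^{-\beta}$. For coprime $a,b$, the series $\sum_n\sigma_{\alpha,\beta}(bn)\sigma_{\gamma,\delta}(an)/n$ converges when the shifts have positive real parts, and its meromorphic continuation is
\begin{align*}
Z_{\alpha,\beta,\gamma,\delta}={}&\frac{\zeta(1+\alpha+\gamma)\zeta(1+\alpha+\delta)\zeta(1+\beta+\gamma)\zeta(1+\beta+\delta)}{\zeta(2+\alpha+\beta+\gamma+\delta)}\\
&\qquad\times\prod_{p\mid ab}\frac{\sum_{j\ge0}\sigma_{\alpha,\beta}(p^{j+v_p(b)})\sigma_{\gamma,\delta}(p^{j+v_p(a)})p^{-j}}{\sum_{j\ge0}\sigma_{\alpha,\beta}(p^{j})\sigma_{\gamma,\delta}(p^{j})p^{-j}}.
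\end{align*}
With $\mathfrak t=t/2\pi$, the main term of Hughes and Young is
\begin{align*}
M_{a,b}(t)=\frac1{\sqrt{ab}}\Big(&Z_{\alpha,\beta,\gamma,\delta}+\mathfrak t^{-\alpha-\beta-\gamma-\delta}Z_{-\gamma,-\delta,-\alpha,-\beta}+\mathfrak t^{-\alpha-\gamma}Z_{-\gamma,\beta,-\alpha,\delta}\\
&+\mathfrak t^{-\alpha-\delta}Z_{-\delta,\beta,\gamma,-\alpha}+\mathfrak t^{-\beta-\gamma}Z_{\alpha,-\gamma,-\beta,\delta}+\mathfrak t^{-\beta-\delta}Z_{\alpha,-\delta,\gamma,-\beta}\Big).
\end{align*}
It is holomorphic near $\ba=0$ (see \cite{HY} and \cite[Lemma 2.5.1]{CFKRS}). If $(a,b)=g$ we put $M_{a,b}=M_{a/g,b/g}$.

\begin{theorem}\label{main}
Let $\eps>0$, let $T$ be large and let $\alpha,\beta,\gamma,\delta\ll1/\log T$. Let $1\le\Delta\le T^{1/3-\eps}$, and let $\Phi$ be smooth and supported in $[1,2]$, with
\begin{equation}\label{Phi}
\int_\R|\Phi^{(j)}(x)|\,dx\ll_j\Delta^{j-1}\qquad(j\ge1).
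\end{equation}
Let $A(s)=\sum_{a\le N_1}\alpha_aa^{-s}$ and $B(s)=\sum_{b\le N_2}\beta_bb^{-s}$ have arbitrary complex coefficients, and suppose that $Q=N_1N_2\le T$. Put $\|A\|^2=\sum|\alpha_a|^2/a$ and $\|B\|^2=\sum|\beta_b|^2/b$. Then
\begin{align*}
&\int_\R\mathcal Z_\ba(t)A(\tfrac12+it)\overline{B(\tfrac12+it)}\,\Phi\Big(\frac tT\Big)dt=\sum_{a,b}\frac{\alpha_a\overline{\beta_b}}{\sqrt{ab}}\int_\R M_{a,b}(t)\Phi\Big(\frac tT\Big)dt\\
&\hspace{12em}+O\Big(T^\eps\big(T^{\frac12}Q\Delta^{\frac12}+T^{\frac{39}{64}}Q^{\frac{93}{128}}\big)\|A\|\,\|B\|\Big).
\end{align*}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Under the hypotheses of \cite[Theorem 1.1]{BBLR}, the error \eqref{old} becomes
\[
O\big(T^{\frac12+2\vartheta+\eps}+T^{\frac{39}{64}+\frac{93}{64}\vartheta+\eps}\big).
\]
This is smaller by a power of $T$ for every $\vartheta<1/4$, and it is $O(T^{1/2+2\vartheta+\eps})$ for $\vartheta\ge1/5$.
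\item For lengths $T^{\vartheta_1}\ge T^{\vartheta_2}$ and $\Delta=1$ we save a power of $T$ in the whole range $\vartheta_1+\vartheta_2<1/2$. The divisor estimate \cite[Theorem 1.3]{BBLR} requires $3\vartheta_1+\vartheta_2<1$. When $B=1$, for example, the admissible exponent rises from $1/3$ to $1/2$.
\item The hypotheses $\alpha_a\ll a^\eps$ and $\beta_b\ll b^\eps$ are no longer needed.
\end{itemize}

Theorem \ref{main} follows from an estimate in which no coefficients appear. Put
\[
E(a,b)=\int_\R\Big(\mathcal Z_\ba(t)\Big(\frac ab\Big)^{-it}-M_{a,b}(t)\Big)\Phi\Big(\frac tT\Big)dt.
\]

\begin{theorem}\label{square}
With $T,\ba,\Phi$ as in Theorem \ref{main} and $1\le Q\le T$,
\begin{equation}\label{ms}
\Big(\sum_{ab\le Q}|E(a,b)|^2\Big)^{1/2}\ll T^\eps\big(T^{\frac12}Q\Delta^{\frac12}+T^{\frac{39}{64}}Q^{\frac{93}{128}}\big).
\end{equation}
Moreover, for each coprime pair with $ab\le T$,
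\begin{equation}\label{ind}
E(a,b)\ll T^{\frac12+\eps}(ab)^{\frac12}\Big(\Delta^{\frac12}+\Big(\frac T{ab}\Big)^{\frac7{64}}\Big).
\end{equation}
\end{theorem}

For $\Delta=1$ the bound \eqref{ind} is smaller than $T/\sqrt{ab}$ when $ab\le T^{25/57-\eps}$. The bound $T^{3/4+\eps}(ab)^{7/8}$ of \cite{HY} achieves this for $ab\le T^{2/11-\eps}$.

The uniformity in $\Delta$ allows us to remove the smooth weight. Exceptional eigenvalues then cause no loss at any length.

\begin{corollary}\label{sharp}
Let $A(s)=\sum_{a\le N}\alpha_aa^{-s}$ with $N\le T^{1/4}$, and take $\ba=0$. Then
\[
\int_0^T|\zeta(\tfrac12+it)|^4|A(\tfrac12+it)|^2dt=\sum_{a,b\le N}\frac{\alpha_a\overline{\alpha_b}}{\sqrt{ab}}\int_0^TM_{a,b}(t)\,dt+O\big(T^{\frac23+\eps}N^{\frac43}\|A\|^2\big).
\]
\end{corollary}

The case $N=1$ is Zavorotnyi's theorem \cite{Z}.

For two polynomials of equal length the asymptotic formula is expected to hold for all $\vartheta<1$. We do not prove it for any $\vartheta\ge1/4$. The term $T^{1/2}Q$ arises from the tempered spectrum of level $ab$, and we obtain no cancellation there. Beyond $1/4$ we can show only that the formula holds on a subspace of small codimension.

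\begin{corollary}\label{codim}
Let $1/4\le\vartheta<1/3$ and $0<\rho<(1-3\vartheta)/2$, and let $T,\ba,\Phi$ be as in Theorem \ref{main} with $\Delta=1$. The space of Dirichlet polynomials of length $T^\vartheta$ has a subspace of codimension $O(T^{4\vartheta-1+2\rho+\eps})=o(T^\vartheta)$ with the following property. For $A$ in this subspace and every $B$ of length $T^\vartheta$, the error in Theorem \ref{main} is at most $T^{1-\rho}\|A\|\,\|B\|$.
\end{corollary}

We begin the proof as in \cite{BBLR}, by ordering the variables in $am_1m_2-bn_1n_2=h$ and applying Poisson summation. A second Poisson summation leads to the Kuznetsov formula at two cusps, as in \cite{DI1,DI2}. Three short variables remain. We keep all three smooth, so that the exceptional spectrum enters only through a cubic moment of $L$-functions, as Motohashi's formulae \cite{M1,M2} suggest it should.

To state this, let $\mathcal E(\ell)$ be the set of Hecke-normalized Maass newforms for $\Gamma_0(\ell)$ with eigenvalue $\frac14-\theta_f^2$, where $\theta_f>0$. Kim and Sarnak \cite{KS} proved that $\theta_f\le7/64$. Put
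\[
\mathcal L(f)=\int_\R\frac{|L(\frac12+i\tau,f)|}{(1+|\tau|)^{10}}\,d\tau,\qquad\mathcal C(\ell)=\sum_{f\in\mathcal E(\ell)}\mathcal L(f)^3\,T^{\theta_f}.
\]

\begin{theorem}\label{spec}
With $T,\ba,\Phi$ as in Theorem \ref{main}, $(a,b)=1$ and $q=ab\le T$,
\[
E(a,b)\ll T^\eps\,\mathfrak B(q),\qquad\text{where}\quad\mathfrak B(q)=\sqrt{qT}\,\Big(\Delta^{\frac12}+\frac1q\sum_{\ell\mid q}\mathcal C(\ell)\Big).
\]
\end{theorem}

Selberg's conjecture would give $\mathcal C(\ell)=0$. The idea of replacing it by an average over the level is due to Deshouillers and Iwaniec \cite{DI2}, and was developed by Watt \cite{W} and recently by Pascadi \cite{P}. We do not use Watt's theorem. Instead we apply H\"older's inequality to $\mathcal C(\ell)$, with Iwaniec's density theorem on one side and an eighth moment, averaged over the level, on the other. The essential input for the eighth moment is Young's large sieve for rationals \cite{Y}, and we give the deduction in full.

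\section{Proof of the theorems}

Fix a small $\eta$ with $0<\eta\le\eps/10$ and put $Y=T^\eta$. We write $X\lls X'$ if $X\ll T^{C\eta}X'$ for an absolute constant $C$. A quantity is \emph{negligible} if it is $O_j(T^{-j})$ for all $j$. In the proof of Theorem \ref{spec}, including Sections \ref{nonzero} and \ref{zero}, we assume $(a,b)=1$ and $q=ab\le T$.

Call a continuous function $P(t)=P(t;\ba)$ \emph{admissible} if it is holomorphic in $\ba$ on a polydisc about $0$ depending only on $\eta$, and each of its Taylor coefficients at $\ba=0$ is a polynomial in $\log t$. It may depend on $a$ and $b$, but not on $T$ or $\Phi$.

\subsection{The approximate functional equation}
Let
\[
V(x)=\frac1{2\pi i}\int_{(1)}e^{s^2}(4\pi^2x)^{-s}\frac{ds}s,\qquad D_\ba(t)=\sum_{m,n}\frac{\sigma_{\alpha,\beta}(m)\sigma_{\gamma,\delta}(n)}{\sqrt{mn}}\Big(\frac mn\Big)^{-it}V\Big(\frac{mn}{t^2}\Big).
\]
We have $x^jV^{(j)}(x)\ll_{j,k}(1+x)^{-k}$ for all $j,k\ge0$.

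\begin{lemma}\label{afe}
With $\ba'=(-\gamma,-\delta,-\alpha,-\beta)$,
\[
\int_T^{2T}\big|\mathcal Z_\ba(t)-D_\ba(t)-\mathfrak t^{-\alpha-\beta-\gamma-\delta}D_{\ba'}(t)\big|\,dt\lls1.
\]
\end{lemma}

\begin{proof}
Writing $\ba+s$ for the result of adding $s$ to each shift, we have
\[
D_\ba(t)=\frac1{2\pi i}\int_{(1)}e^{s^2}\mathfrak t^{2s}\mathcal Z_{\ba+s}(t)\frac{ds}s.
\]
By \cite[Proposition 2.1]{HY}, the expression in the lemma becomes negligible when $\mathfrak t^{2s}$ and $\mathfrak t^{-\alpha-\beta-\gamma-\delta}$ are replaced by the quotients of gamma factors in the functional equation. Move both integrals to $\tRe s=\eta$. The poles crossed and the range $|\tIm s|>Y$ are negligible because of the factor $e^{s^2}$. On what remains, Stirling's formula shows that the replacement has relative error $\lls1/T$. The lemma follows from H\"older's inequality and the classical bound for the fourth moment.
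\end{proof}

The function $x^{-\alpha-\beta-\gamma-\delta}\Phi(x)$ also satisfies \eqref{Phi}. It is therefore enough to study
\[
J=\int_\R D_\ba(t)(a/b)^{-it}\Phi(t/T)\,dt.
\]

\subsection{The diagonal terms}
The terms with $am=bn$ contribute to $J$
\[
\frac1{\sqrt q}\int_\R\Phi\Big(\frac tT\Big)\frac1{2\pi i}\int_{(1)}e^{s^2}\mathfrak t^{2s}Z_{\ba+s}\frac{ds}s\,dt.
\]
We move the line to $\tRe s=-1/4+\eta$. There the product over $p\mid q$ is $\lls q^{1/4}$, so the new line contributes $\lls T^{1/2}$. The poles crossed lie inside the circle $|s|=\eta$. The integral over this circle is admissible, since each of its Taylor coefficients in $\ba$ is a residue at $s=0$.

\subsection{The off-diagonal terms}
Fix a smooth function $\omega$ on $(0,\infty)$ that vanishes on $[2,\infty)$ and satisfies $\omega(x)+\omega(1/x)=1$. Following \cite{BBLR}, we open the divisor functions and insert
\[
\big(\omega(m_1/m_2)+\omega(m_2/m_1)\big)\big(\omega(n_1/n_2)+\omega(n_2/n_1)\big)=1.
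\]
The off-diagonal part of $J$ splits into four sums, which differ only by the exchanges $\alpha\leftrightarrow\beta$ and $\gamma\leftrightarrow\delta$. In the sum containing $\omega(m_1/m_2)\omega(n_1/n_2)$, put $u=am_1m_2$ and $v=bn_1n_2=u-h$, and write $m,n$ for $m_1,n_1$. This sum becomes
\[
\mathcal S=\sum_{m,n\ge1}\ \sum_{h\ne0}\ \sum_{\substack{u\equiv0\ (am)\\u\equiv h\ (bn)}}F(m,n,h,u),
\]
where $F=0$ unless $u,v>0$, and otherwise
\[
F=\frac{a^{\frac12+\beta}b^{\frac12+\delta}m^{\beta-\alpha}n^{\delta-\gamma}}{u^{\frac12+\beta}v^{\frac12+\delta}}\,\omega\Big(\frac{am^2}u\Big)\omega\Big(\frac{bn^2}v\Big)\int_\R\Big(\frac uv\Big)^{-it}V\Big(\frac{uv}{qt^2}\Big)\Phi\Big(\frac tT\Big)dt.
\]
The function $F$ is smooth in $u\in\R$. On its support $u,v\ge1/2$ and $m,n,|h|\ll uv$, so the decay of $V$ effectively bounds every variable by a power of $T$.

The two congruences are compatible exactly when $d=(am,bn)$ divides $h$, and they then define one class modulo $qmn/d$. Accordingly we write $\mathcal S=\mathcal M+\mathcal R$, where
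\[
\mathcal M=\sum_{m,n\ge1}\frac d{qmn}\sum_{\substack{h\ne0\\d\mid h}}\int_\R F(m,n,h,u)\,du.
\]
The following two propositions are proved in Sections \ref{nonzero} and \ref{zero}.

\begin{proposition}\label{propR}
We have $\mathcal R\lls\mathfrak B(q)$.
\end{proposition}

\begin{proposition}\label{propM}
There is an admissible function $P_0$ such that
\[
\mathcal M-\int_\R P_0(t)\Phi(t/T)\,dt\lls(T\Delta)^{1/2}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{spec}}
Collecting these results, we obtain an admissible function $P$ with
\begin{equation}\label{withP}
\int_\R\big(\mathcal Z_\ba(t)(a/b)^{-it}-P(t)\big)\Phi(t/T)\,dt\lls\mathfrak B(q).
\end{equation}
It remains to show that $P=M_{a,b}$. Let
\[
\Pi=(\alpha+\gamma)(\alpha+\delta)(\beta+\gamma)(\beta+\delta)(\alpha-\beta)(\gamma-\delta).
\]
This clears the poles of the six terms of $M_{a,b}$, so $\Pi\cdot(P-M_{a,b})$ is admissible.

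Fix $a$, $b$ and a non-zero $\Phi\ge0$, and let $T\to\infty$. Then \eqref{withP} is $O(T^{3/4})$, while $E(a,b)\ll T^{4/5}$ by \cite[Theorem 1.1]{HY}. Both bounds are uniform on the polydisc of radius $1/\log T$. By Cauchy's inequalities, every Taylor coefficient $p(\log t)$ of $\Pi\cdot(P-M_{a,b})$ satisfies
\[
\int_\R p(\log t)\Phi(t/T)\,dt=o(T).
\]
This forces the polynomial $p$ to vanish. Hence $P=M_{a,b}$, and the theorem follows on taking $\eta$ small.

\subsection{Proof of Theorem \ref{main} and Theorem \ref{square}}
In Section \ref{exc} we prove the following.

\begin{proposition}\label{propC}
For $\ell,R\ge1$,
\[
\mathcal C(\ell)\ll\ell^{1+\eps}\Big(1+\frac T\ell\Big)^{\frac7{64}},\qquad\sum_{R/2<\ell\le R}\frac{\mathcal C(\ell)^2}\ell\ll R^{2+\eps}\Big(1+\frac T{R^{5/2}}\Big)^{\frac7{32}}.
\]
\end{proposition}

The first bound and Theorem \ref{spec} give \eqref{ind}. By the second bound and the divisor bound,
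\[
\sum_{\substack{ab\le Q\\(a,b)=1}}|E(a,b)|^2\lls T\Big(\Delta Q^2+\sum_{\ell\le Q}\frac{\mathcal C(\ell)^2}\ell\Big)\lls T\big(\Delta Q^2+T^{\frac7{32}}Q^{\frac{93}{64}}\big).
\]
Since $E(ga,gb)=E(a,b)$, we obtain \eqref{ms} by replacing $Q$ with $Q/g^2$ and summing over $g$. The error in Theorem \ref{main} equals $\sum_{a,b}\alpha_a\overline{\beta_b}(ab)^{-1/2}E(a,b)$, so that theorem follows from \eqref{ms} and the Cauchy--Schwarz inequality.

\subsection{Proof of the corollaries}
Expand the six terms of $M_{a,b}$ along a generic line through $\ba=0$. We see that at $\ba=0$ the function $M_{a,b}(t)$ is a polynomial in $\log t$ of degree at most four, with coefficients $O((a,b)(ab)^{-1/2+\eps})$. As $\sum|\alpha_a\alpha_b|/[a,b]\ll N^\eps\|A\|^2$, the integrand of the main term in Corollary \ref{sharp} is $O(N^\eps(1+|\log t|)^4\|A\|^2)$.

Normalize $\|A\|=1$ and put $Q=N^2\le T^{1/2}$. Since $|A(\frac12+it)|^2\le N$, the range $t\ll Q$ contributes $O(Q^{3/2+\eps})$ to both sides. Split the rest of $[0,T]$ into $O(\log T)$ intervals $[X,3X/2]$. For each of them apply Theorem \ref{main} with $4X/5$ in place of $T$ and with
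\[
\Delta=\max(1,X^{1/3-\eps}Q^{-2/3}),
\]
to a smooth majorant and a smooth minorant of the interval that differ on a set of measure $O(X/\Delta)$. By positivity the resulting error is
\[
\ll T^\eps\big(X/\Delta+X^{\frac12}Q\Delta^{\frac12}+X^{\frac{39}{64}}Q^{\frac{93}{128}}\big)\ll T^{\frac23+2\eps}Q^{\frac23}.
\]
This proves Corollary \ref{sharp}.

For $\vartheta\ge1/4$, the bound \eqref{ms} says that the squares of the singular values of the matrix $(E(a,b))_{a,b\le T^\vartheta}$ have sum $O(T^{1+4\vartheta+\eps})$. So only $O(T^{4\vartheta-1+2\rho+\eps})$ singular values exceed $T^{1-\rho}$. The span of the remaining singular vectors gives the subspace in Corollary \ref{codim}.

\section{The non-zero frequencies in the divisor problem}\label{nonzero}

Here we prove Proposition \ref{propR}. As in \cite{KPY}, we call a function $w(x_1,\dots,x_k)$ \emph{inert} if $\prod_i(x_i\partial_{x_i})^{j_i}w\ll_{j_1,\dots,j_k}1$, uniformly in all parameters. The letter $w$ denotes an inert function that may change from line to line. It absorbs constants of modulus one.

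\subsection{Reduction to Kloosterman sums}

\begin{lemma}\label{osc}
Let $\nu\in\R$ and $\kappa\asymp1+|\nu|$. Let $w(x,\mathbf y)$ be inert and supported on $x\asymp X$. For real $\lambda\ne0$,
\[
\int_0^\infty w(x,\mathbf y)x^{i\nu}e^{-i\lambda x}dx=X\kappa^{-\frac12}|\lambda|^{-i\nu}w^*(\lambda,\mathbf y),
\]
where $w^*$ is inert and $w^*\ll_j(1+|\lambda|X/\kappa)^{-j}$.
\end{lemma}

\begin{proof}
The integral is $O(X\kappa^{-1/2})$, trivially if $|\nu|\le1$ and by the second derivative test otherwise. Integrating $e^{-i\lambda x}$ by parts gives an integral of the same shape multiplied by $\kappa/(|\lambda|X)$. This proves the bound for $w^*$. After the substitution $x\mapsto x/|\lambda|$, we see that applying $\lambda\partial_\lambda$ to $w^*$ replaces $w$ by $-\partial_x(xw)$, while applying $y_i\partial_{y_i}$ replaces it by $y_i\partial_{y_i}w$. These functions are inert, so $w^*$ is inert.
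\end{proof}

Fix a real $W\in C_c^\infty((1/2,3))$ that equals $1$ on $[1,2]$, and put $W_\nu(x)=x^{i\nu}W(x)$. By Mellin inversion and \eqref{Phi},
\[
\Phi=\int_\R\widehat\Phi(\nu)W_\nu\,d\nu,\qquad\widehat\Phi(\nu)\ll_j(1+|\nu|)^{-1}(1+|\nu|/\Delta)^{-j}.
\]
Now $\mathcal R=\mathcal R(\Phi)$ is linear in $\Phi$, and $\mathcal R(W_\nu)\ll T^{O(1)}$ uniformly in $\nu$. It therefore suffices to prove
\begin{equation}\label{goal}
\frac1\kappa\int_{\kappa\le1+|\nu|\le2\kappa}|\mathcal R(W_\nu)|\,d\nu\lls\mathfrak B(q)\qquad(1\le\kappa\le\Delta Y).
\end{equation}
From now on $\Phi=W_\nu$, with $\nu$ in this range.

Fix the value of $d=(am,bn)$, and put
\[
r=\frac a{(a,d)},\qquad s=\frac b{(b,d)},\qquad\text{so that}\quad rs=\frac q{(q,d)}\ge\frac qd.
\]
Replace $m,n,h,u$ by $dm/(a,d)$, $dn/(b,d)$, $dh$, $du$. The conditions of summation become
\[
(rm,sn)=1,\qquad u\equiv h\,rm\,\overline{rm}\pmod{rsmn},
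\]
where $\overline{rm}$ is the inverse modulo $sn$. By smooth partitions of unity we localize $m,n,|h|,u$ to $[M,2M]$, $[N,2N]$, $[H,2H]$, $[U,2U]$.

Apply Lemma \ref{osc} to the $t$-integral in $F$, with $\lambda=-\log(1-h/u)$. By that lemma, the decay of $V$ and the support of $\omega$, we need only keep the boxes with
\begin{equation}\label{box}
H\ll\kappa YU/T,\qquad dU\ll\sqrt q\,TY,\qquad rM^2\ll U,\qquad sN^2\ll U.
\end{equation}
In particular $dH\ll\kappa Y^2\sqrt q$, so $d\le T^{O(1)}$. Since $\kappa H/U\ll\kappa^2Y/T\ll1$, the function $(\lambda u/h)^{-i\nu}$ is inert. Thus the localized weight is
\[
\frac{\sqrt q\,T}{dU\sqrt\kappa}\Big(\frac u{|h|}\Big)^{i\nu}w(m,n,h,u).
\]

We apply Poisson summation in $u$. The zero frequency is the corresponding part of $\mathcal M$. To the frequencies $l\ne0$ we apply Lemma \ref{osc} with $\lambda=2\pi l/(rsmn)$, and we localize $|l|$ to $[L,2L]$. The contribution to $\mathcal R$ is
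\begin{equation}\label{frac}
\frac{\sqrt q\,T}{d\kappa\,rsMN}\sum_{h,l}\sum_{(rm,sn)=1}\e\Big(hl\frac{\overline{rm}}{sn}\Big)\Big(\frac{mn}{|hl|}\Big)^{i\nu}w(m,n,h,l),
\end{equation}
where we may assume $L\ll\kappa YrsMN/U$. By \eqref{box},
\begin{equation}\label{HL}
H,L\lls\kappa\sqrt{rs},\qquad HL\ll\kappa^2Y^2rsMN/T.
\end{equation}
In particular $\e(hl/(rsmn))$ is inert. The relation
\[
\frac{\overline{rm}}{sn}+\frac{\overline{sn}}{rm}\equiv\frac1{rsmn}\pmod1
\]
then shows that the shape of \eqref{frac} is symmetric in $(r,m)$ and $(s,n)$. So we may assume $sN^2\le rM^2$.

Next we apply Poisson summation in $m$ modulo $sn$. For $(n,r)=1$, the sum over $m$ in \eqref{frac} equals
\[
\frac1{sn}\Big(\frac n{|hl|}\Big)^{i\nu}\sum_{k\in\Z}S(hl\bar r,k;sn)\int_0^\infty x^{i\nu}w(x,n,h,l)\e\Big(-\frac{kx}{sn}\Big)dx.
\]
For $k=0$ the integral is $O(M/\kappa)$ by partial integration, and $|S(hl\bar r,0;sn)|\le(hl,sn)$. By \eqref{HL}, these terms contribute
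\begin{equation}\label{k0}
\lls\frac{\sqrt q\,T}{d\kappa^2rsMN}\cdot\frac{MHL}s\lls\frac{\sqrt q\,M}{ds}\lls\frac{\sqrt{qT}}d,
\end{equation}
because \eqref{box} gives $M^2\ll U/r\lls T\sqrt{s/r}$.

For $k\ne0$ we use Lemma \ref{osc} once more and localize $|k|$ to $[K,2K]$. We may assume $K\ll\kappa YsN/M\le\kappa Y\sqrt{rs}$. Put
\begin{equation}\label{xi}
x=\frac{4\pi\sqrt{|hlk|}}{sn\sqrt r},\qquad\xi=\frac{\sqrt{HLK}}{sN\sqrt r}\ll\frac{(\kappa Y)^{3/2}}{\sqrt T}.
\end{equation}
Then $x\asymp\xi$ and $\xi\gg T^{-O(1)}$. Also $x\le1$, since $\Delta\le T^{1/3-\eps}$. After we fix the signs of $h,l,k$, these terms contribute
\[
\frac{\sqrt q\,T\xi}{d\kappa^{3/2}}\cdot\frac1{\sqrt{HLK}}\sum_{h,l,k\ge1}\ \sum_{(n,r)=1}\frac{S(hl\bar r,\pm k;sn)}{sn\sqrt r}\,x^{-2i\nu}w(x,h,l,k).
\]
Mellin inversion in the last three variables of $w$ turns this into
\begin{equation}\label{piece}
\frac{\sqrt q\,T\xi}{d\kappa^{3/2}}\int_{\R^3}\mathcal K(\nu,\bt)\frac{d\bt}{(1+|\bt|)^{100}},
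\end{equation}
where
\[
\mathcal K(\nu,\bt)=\sum_{h,l,k}\frac{W_{\tau_1}(h/H)W_{\tau_2}(l/L)W_{\tau_3}(k/K)}{\sqrt{HLK}}\sum_{(n,r)=1}\frac{S(hl\bar r,\pm k;sn)}{sn\sqrt r}\phi(x).
\]
Here $\phi(x)=x^{-2i\nu}w(x)$ is supported on $x\asymp\xi$, and $w$ is inert uniformly in $\nu$ and $\bt$. It is important that the weights on $h,l,k$ do not depend on $\nu$.

\subsection{The Kuznetsov formula}
Let $g$ run over an orthonormal basis of Maass cusp forms for $\Gamma_0(rs)$, with respect to $d\mu=y^{-2}dx\,dy$, and write
\[
g(x+iy)=\sqrt y\sum_{n\ne0}\rho_g(n)K_{it_g}(2\pi|n|y)\e(nx).
\]
Let $\mathsf w_r$ be the Atkin--Lehner involution. We quote \cite[Theorems 1 and 2]{DI2} for the cusps $\infty$ and $1/s$, with $\mathsf w_r$ as scaling matrix as in \cite[Section 2]{KY}.

\begin{lemma}\label{kuz}
For $m,k\ge1$ and $\phi\in C_c^\infty((0,\infty))$,
\[
\sum_{(n,r)=1}\frac{S(m\bar r,\pm k;sn)}{sn\sqrt r}\phi\Big(\frac{4\pi\sqrt{mk}}{sn\sqrt r}\Big)=\sum_g\frac{\phi^\pm(t_g)}{\cosh\pi t_g}\overline{\rho_g(m)}\rho_{g|\mathsf w_r}(\pm k)+\mathrm{Eis}+\mathrm{Hol}.
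\]
Up to absolute constant factors,
\[
\phi^+(t)=\frac1{\sinh\pi t}\int_0^\infty\big(J_{2it}(x)-J_{-2it}(x)\big)\phi(x)\frac{dx}x,
\]
and $\phi^-$ is the same with $I$ in place of $J$. The term $\mathrm{Eis}$ is the analogous integral over Eisenstein series, with weight $\phi^\pm(t)$ for $t\in\R$. The term $\mathrm{Hol}$ occurs only for the plus sign. It is the analogous sum over holomorphic forms of even weight $j$, weighted by $\dot\phi(j)=\int J_{j-1}(x)\phi(x)\,dx/x$. Furthermore, for $X,N\ge1$,
\begin{equation}\label{DIls}
\sum_{|t_g|\le X}\frac1{\cosh\pi t_g}\Big|\sum_{n\le N}c_n\rho_g(\pm n)\Big|^2\ll N^\eps\Big(X^2+\frac N{rs}\Big)\sum_{n\le N}|c_n|^2.
\end{equation}
The corresponding bounds hold for $\mathrm{Eis}$ with $|t|\le X$ and for $\mathrm{Hol}$ with $j\le X$, and all three hold at both cusps.
\end{lemma}

For $x\le1$ and $\tRe\mu\ge-1/2$, the power series show that $J_\mu(x)$ and $I_\mu(x)$ equal $(x/2)^\mu/\Gamma(1+\mu)$ times a function of $x$ that is inert uniformly in $\mu$. For our $\phi$, partial integration therefore bounds the integral of either Bessel function against $\phi(x)\,dx/x$ by
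\[
O\Big(\frac{\max(1,\xi^{\tRe\mu})}{|\Gamma(1+\mu)|}\,(1+|\mu-2i\nu|)^{-20}\Big).
\]
Hence $\dot\phi(j)\ll\kappa^{-20}/\Gamma(j)$, and by Stirling's formula
\begin{align}
\phi^\pm(t)&\lls(1+|t|)^{-\frac12}\big(1+\big||t|-|\nu|\big|\big)^{-20}&&(t\in\R),\label{reg}\\
\phi^\pm(i\theta)&\lls\xi^{-2\theta}&&(0<\theta\le7/64).\label{excw}
\end{align}
To deal with the zero of $\sinh\pi t$, we have used for $|t|\le1$ Cauchy's estimate for the derivative in $\mu$ on discs of radius $1/\log T$.

\subsection{The regular spectrum}
We apply Lemma \ref{kuz} to $\mathcal K$. The Maass cusp forms contribute
\begin{equation}\label{maass}
\sum_g\frac{\phi^\pm(t_g)}{\cosh\pi t_g}\overline{\Lambda_2(g)}\Lambda_1(g|\mathsf w_r),
\end{equation}
where
\[
\Lambda_1(g)=\sum_k\frac{W_{\tau_3}(k/K)}{\sqrt K}\rho_g(\pm k),\qquad\Lambda_2(g)=\sum_{h,l}\frac{W_{-\tau_1}(h/H)W_{-\tau_2}(l/L)}{\sqrt{HL}}\rho_g(hl).
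\]
Since $HL,K\lls\kappa^2rs$, the large sieve \eqref{DIls} gives
\[
\sum_{|t_g|\le X}\frac{|\Lambda_2(g)\Lambda_1(g|\mathsf w_r)|}{\cosh\pi t_g}\lls X^2+\kappa^2.
\]
The integral of the right side of \eqref{reg} over our range of $\nu$ is $O(\kappa^{-1/2}(1+|t|/\kappa)^{-10})$. So the forms with real $t_g$ contribute $\lls\kappa^{1/2}$ to $\kappa^{-1}\int|\mathcal K|\,d\nu$. The same argument applies to $\mathrm{Eis}$ and $\mathrm{Hol}$. By \eqref{xi} and \eqref{piece}, their total contribution to \eqref{goal} is
\begin{equation}\label{regtotal}
\lls\frac{\sqrt{qT\Delta}}d.
\end{equation}

\subsection{The exceptional spectrum}
For $f\in\mathcal E(\ell)$ we have $\rho_f(n)=\lambda_f(n)$, with $\lambda_f(1)=1$ and $\lambda_f(-n)=\pm\lambda_f(n)$. By \cite{KS}, $|\lambda_f(p^j)|\le(j+1)p^{7j/64}$. The bounds of Iwaniec \cite{I2} and of Hoffstein and Lockhart \cite{HL} state that
\begin{equation}\label{norm}
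\ell^{-\eps}\ll\frac1{\mu(\Gamma_0(\ell)\backslash\mathbb H)}\int_{\Gamma_0(\ell)\backslash\mathbb H}|f|^2d\mu\ll\ell^\eps.
\end{equation}

The exceptional space of level $rs$ is the orthogonal sum, over $\ell\mid rs$ and $f\in\mathcal E(\ell)$, of the spaces $V_f$ spanned by $f_e(z)=f(ez)$ with $e\mid rs/\ell$. The involution $\mathsf w_r$ acts unitarily on each $V_f$. By \eqref{excw}, the part of \eqref{maass} coming from $V_f$ is $\lls\xi^{-2\theta_f}\|\Lambda_1\|\,\|\Lambda_2\|$, the norms being those of linear forms on $V_f$. Blomer and Mili\'cevi\'c \cite[Section 5]{BM} construct an orthonormal basis of $V_f$ whose members are combinations of the $f_e/\|f\|$ with coefficients $O((rs)^\eps)$. Here $\|f\|$ is taken at level $rs$. By \eqref{norm} it follows that
\[
\|\Lambda_j\|\lls(rs)^{-1/2}\max_e|\Lambda_j(f_e)|\qquad(j=1,2).
\]

We have $\rho_{f_e}(n)=\sqrt e\,\lambda_f(n/e)$ if $e\mid n$, and $\rho_{f_e}(n)=0$ otherwise. By the Hecke relations,
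\[
\sum_{k\ge1}\frac{\rho_{f_e}(k)}{k^z}=e^{\frac12-z}L(z,f),\qquad\sum_{h,l\ge1}\frac{\rho_{f_e}(hl)}{h^{z_1}l^{z_2}}=\frac{L(z_1,f)L(z_2,f)}{\zeta(z_1+z_2)}\prod_{p\mid rs}G_p(z_1,z_2).
\]
Each $G_p$ is holomorphic for $\tRe z_1,\tRe z_2\ge1/2$, where it satisfies
\[
G_p\ll\sum_{j\ge0}(j+v_p(e)+1)|\lambda_f(p^j)|p^{-j/2}\ll v_p(e)+1.
\]
We apply Mellin inversion on the lines of real part $1/2$ and use $1/\zeta(1+it)\ll\log(2+|t|)$. This gives
\[
\Lambda_j(f_e)\lls(1+|\bt|)^{30}\mathcal L(f)^j\qquad(j=1,2).
\]
Finally, \eqref{xi} gives $\xi^{1-2\theta_f}\kappa^{-3/2}\lls T^{\theta_f-1/2}$. The exceptional part of \eqref{piece} is therefore
\begin{equation}\label{exctotal}
\lls\frac{\sqrt{qT}}{d\,rs}\sum_{\ell\mid rs}\mathcal C(\ell)\le\frac{(q,d)}d\cdot\frac{\sqrt{qT}}q\sum_{\ell\mid q}\mathcal C(\ell).
\end{equation}
We sum \eqref{k0}, \eqref{regtotal} and \eqref{exctotal} over the $(\log T)^{O(1)}$ boxes and over $d\le T^{O(1)}$. Since $\sum_d(q,d)/d\lls1$, this proves \eqref{goal}, and with it Proposition \ref{propR}.

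\section{The main term of the divisor problem}\label{zero}

We now prove Proposition \ref{propM}, so $\Phi$ again satisfies \eqref{Phi}. The computation is modelled on \cite[Sections 2.4 and 4]{BBLR}. It is shorter because we need only the shape of the answer.

In the integral over $u$ we substitute $y=\log(u/v)$. Then $y$ has the sign of $h$, and
\[
u=\frac h{1-e^{-y}},\qquad v=\frac h{e^y-1},\qquad|du|=\frac{uv}{|h|}|dy|.
\]
Keeping the factor $e^{-ity}$, we replace $u$ and $v$ everywhere else by $h/y$. Both before and after the replacement, the range $|y|>y_0=\Delta Y/T$ is negligible, by partial integration in $t$. For $|y|\le y_0$ we have $u,v=(h/y)(1+O(y))$, so the integrand in $y$ changes by $\lls\sqrt q\,T$. The decay of $V$ lets us assume $|h|\ll y_0\sqrt q\,TY$ and $m,n\le T^{O(1)}$. The total error is therefore
\[
\lls\sum_{m,n\le T^{O(1)}}\frac d{qmn}\cdot\frac{y_0\sqrt q\,T}d\cdot y_0\sqrt q\,T\lls\Delta^2\le(T\Delta)^{\frac12}.
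\]
After combining $h$ with $-h$, we are left with
\begin{align*}
\mathcal M'={}&a^{\beta-\frac12}b^{\delta-\frac12}\sum_{m,n}\frac d{m^{1+\alpha-\beta}n^{1+\gamma-\delta}}\sum_{\substack{h\ge1\\d\mid h}}\int_0^\infty\Big(\frac hy\Big)^{-\beta-\delta}\omega\Big(\frac{am^2y}h\Big)\omega\Big(\frac{bn^2y}h\Big)\\
&\qquad\times\int_\R2\cos(ty)V\Big(\frac{h^2}{qy^2t^2}\Big)\Phi\Big(\frac tT\Big)dt\,\frac{dy}y.
\end{align*}

The Mellin transform $\widetilde\omega(z)$ is holomorphic apart from a simple pole at $0$, and it decays rapidly in vertical strips. We insert the Mellin integrals for $V$ and for both factors $\omega$, and write
\[
x_1=\alpha-\beta+2z_1,\qquad x_2=\gamma-\delta+2z_2,\qquad w=\beta+\delta+2s-z_1-z_2.
\]
The sum over $h$ is $d^{-w}\zeta(w)$. For $\varphi\in C_c^\infty((0,\infty))$ we have
\[
\int_0^\infty y^{w-1}\int_0^\infty2\cos(ty)\varphi(t)\,dt\,dy=2\Gamma(w)\cos\Big(\frac{\pi w}2\Big)\int_0^\infty\varphi(t)t^{-w}dt.
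\]
This is classical for $0<\tRe w<1$, and it extends to $\tRe w>0$ by continuation. The functional equation of $\zeta$ now gives
\begin{equation}\label{triple}
\begin{split}
\mathcal M'={}&\int_\R\Phi\Big(\frac tT\Big)\frac1{(2\pi i)^3}\int_{(\eta)}\int_{(\eta)}\int_{(1)}\widetilde\omega(z_1)\widetilde\omega(z_2)\frac{e^{s^2}}s\,\mathfrak t^{z_1+z_2-\beta-\delta}\\
&\qquad\times a^{\beta-\frac12+s-z_1}b^{\delta-\frac12+s-z_2}\zeta(1-w)\,\mathcal D\,ds\,dz_1\,dz_2\,dt,
\end{split}
\end{equation}
where
\[
\mathcal D=\sum_{m,n}\frac{(am,bn)^{1-w}}{m^{1+x_1}n^{1+x_2}}=\frac{\zeta(1+x_1)\zeta(1+x_2)\zeta(1+\alpha+\gamma+2s)}{\zeta(2+x_1+x_2)}\Theta_a(x_2)\Theta_b(x_1)
\]
and
\[
\Theta_a(x)=\prod_{p^k\|a}\Big(p^{-k(w+x)}+\frac{(1-p^{-1-x})(1-p^{-1-\alpha-\gamma-2s})}{1-p^{-2-x_1-x_2}}\sum_{0\le j<k}p^{-j(w+x)}\Big).
\]
To check the Euler factor at $p^k\|a$, note that $x_1+x_2+w=\alpha+\gamma+2s$, and separate the terms with $v_p(n)\ge k$ from those with $v_p(n)=j<k$.

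We move $s$ to the line $\tRe s=2\eta$, crossing no poles. Consider the region
\[
-\tfrac12+2\eta\le\tRe z_1,\tRe z_2\le\eta,\qquad\tRe(z_1+z_2)\ge-\tfrac12+\eta.
\]
In it $\tRe w\ge\eta$ and $\tRe(2+x_1+x_2)\ge1+\eta$. Since $w+x_2=\beta+\gamma+2s+z_2-z_1$, we also have
\[
a^{\beta-\frac12+s-z_1}\Theta_a(x_2)\lls a^{-\frac12-\tRe z_1}+a^{-\frac12-\tRe z_2}\ll1,
\]
and likewise for $b$. The only poles in the region are at $z_i=0$ and $x_i=0$.

Replace each $z_i$-line in \eqref{triple} by the line $\tRe z_i=-1/4+\eta$ together with the circle $|z_i|=\eta$. In the two terms with one line and one circle, move the line further, to real part $-1/2+2\eta$. Every term containing a line then has $\tRe(z_1+z_2)\le-1/2+3\eta$, and so is $\lls T^{1/2}$.

The term with two circles has the form $\int P_0(t)\Phi(t/T)\,dt$. After multiplication by $z_1z_2x_1x_2$, its integrand is holomorphic when $|z_i|\le\eta$ and the shifts have modulus at most $\eta/10$. Each Taylor coefficient of $P_0$ in $\ba$ is thus a residue at $z_1=z_2=0$, and hence a polynomial in $\log t$. So $P_0$ is admissible, and Proposition \ref{propM} follows.

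\section{A cubic moment over the exceptional spectrum}\label{exc}

It remains to prove Proposition \ref{propC}. We quote two results. The first is Iwaniec's density theorem \cite[Theorem 11.7]{I3}, which says that $O(\ell^{1-4\sigma+\eps})$ forms in $\mathcal E(\ell)$ have $\theta_f>\sigma\ge0$. Thus
\begin{equation}\label{density}
\sum_{f\in\mathcal E(\ell)}\ell^{4\theta_f}\ll\ell^{1+\eps}.
\end{equation}
The second is Young's large sieve \cite[Theorem 1.3]{Y}, in its dual form. If $R,N\ge1$ and $\chi$ runs over the primitive characters of conductor at most $R$, then
\begin{equation}\label{young}
\sum_{\substack{(c,d)=1\\0<|cd|\le N}}\Big|\sum_\chi b_\chi\,\chi(c)\overline\chi(d)\Big|^2\ll(R^2+N)^{1+\eps}\sum_\chi|b_\chi|^2.
\end{equation}

\subsection{From rationals to newforms}
Call a function on $\PP(\Z/\ell\Z)$ \emph{primitive} if, for each prime $p\mid\ell$, it sums to zero on every fibre of the reduction modulo $\ell/p$. Norms on $\PP(\Z/\ell\Z)$ refer to the uniform probability measure.

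\begin{lemma}\label{proj}
Let $R,N\ge1$, and for each $\ell\le R$ let $u_\ell$ be a primitive function on $\PP(\Z/\ell\Z)$. Then
\[
\sum_{\substack{(c,d)=1\\|cd|\le N}}\Big|\sum_{\ell\le R}u_\ell(c:d)\Big|^2\ll(R^2+N)^{1+\eps}\sum_{\ell\le R}\|u_\ell\|^2.
\]
\end{lemma}

\begin{proof}
The four terms with $cd=0$ are acceptable, because $|u_\ell|^2\ll\ell^{1+\eps}\|u_\ell\|^2$. For a primitive character $\chi$ and coprime $k_1,k_2$, put
\[
\Psi_{\chi,k_1,k_2}(c,d)=\sqrt{k_1k_2}\,\mathbf 1_{k_1\mid c}\mathbf 1_{k_2\mid d}\,\chi(c/k_1)\overline\chi(d/k_2).
\]
The following functions on $\PP(\Z/p^k\Z)$ are primitive:
\begin{itemize}
\item $\Psi_{\chi,p^i,p^j}$, where $ij=0$, $i+j<k$ and $\chi$ has conductor $p^{k-i-j}$;
\item $\Psi_{1,p^k,1}-\varrho\,\Psi_{1,p^{k-1},1}$ and $\Psi_{1,1,p^k}-\varrho\,\Psi_{1,1,p^{k-1}}$, where $\varrho=p^{-1/2}$ if $k\ge2$ and $\varrho=\sqrt p/(p+1)$ if $k=1$.
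\end{itemize}
Their squared norms lie in $[1/3,1]$. They are mutually orthogonal, except that for $k=1$ the last two make an angle with cosine $-1/p$. There are $p$ of them if $k=1$ and $p^k-p^{k-2}$ if $k\ge2$, so they form a basis of the primitive functions.

Taking tensor products, we get a basis of the primitive functions modulo $\ell$. It is indexed by the triples $(\chi,\ell_1,\ell_2)$ with $(\ell_1,\ell_2)=1$ and $\ell_1\ell_2\operatorname{cond}\chi=\ell$. The coordinates $\hat u(\chi,\ell_1,\ell_2)$ of $u_\ell$ satisfy $\sum|\hat u|^2\ll\ell^\eps\|u_\ell\|^2$. Each basis element is a combination of the functions $\Psi_{\chi,\ell_1/e_1,\ell_2/e_2}$, with $e_i\mid\ell_i$ and coefficients at most $(e_1e_2)^{-1/2}$ in modulus. Hence
\[
\sum_{\ell\le R}u_\ell=\sum_{k_1k_2\operatorname{cond}\chi\le R}b_{\chi,k_1,k_2}\Psi_{\chi,k_1,k_2},\qquad|b_{\chi,k_1,k_2}|\le\sum_{e_1,e_2\le R}\frac{|\hat u(\chi,k_1e_1,k_2e_2)|}{\sqrt{e_1e_2}}.
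\]
By Cauchy--Schwarz and the divisor bound, $\sum|b|^2\ll R^\eps\sum\|u_\ell\|^2$.

For given $c,d$ with $cd\ne0$, only $O(N^\eps)$ pairs $(k_1,k_2)$ contribute. By Cauchy--Schwarz we may therefore treat each pair separately. We apply \eqref{young} to $(c/k_1,d/k_2)$, with $R$ and $N$ both divided by $k_1k_2$. The pair contributes
\[
\ll k_1k_2\Big(\frac{R^2}{(k_1k_2)^2}+\frac N{k_1k_2}\Big)^{1+\eps}\sum_\chi|b_{\chi,k_1,k_2}|^2,
\]
and summing over the pairs completes the proof.
\end{proof}

\begin{lemma}\label{levels}
For $R,N\ge1$ and complex numbers $c_n$,
\[
\sum_{\ell\le R}\sum_{f\in\mathcal E(\ell)}\Big|\sum_{n\le N}c_n\lambda_f(n)\Big|^2\ll(R^2+N)^{1+\eps}\sum_{n\le N}|c_n|^2.
\]
\end{lemma}

\begin{proof}
By duality and a dyadic decomposition, it suffices to show that
\begin{equation}\label{dual}
\sum_{N/2<n\le N}\Big|\sum_fb_f\lambda_f(n)\Big|^2\ll(R^2+N)^{1+\eps}\qquad\text{when}\quad\sum_f|b_f|^2=1.
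\end{equation}
Put $\gamma_f=\int_0^\infty K_{\theta_f}(2\pi y)\,dy\asymp1$, and let
\[
G_\ell=\sum_{f\in\mathcal E(\ell)}b_f\gamma_f^{-1}f,\qquad G=\sum_{\ell\le R}G_\ell.
\]
Let $\mathcal F$ be the standard fundamental domain for $\Gamma=SL_2(\Z)$. For $y>0$, unfolding gives
\[
\int_y^\infty\!\!\int_0^1|G|^2d\mu=\int_{\mathcal F}\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\\tIm\gamma z\ge y}}|G(\gamma z)|^2d\mu(z).
\]
Let $(c,d)$ be the bottom row of $\gamma$. For $z\in\mathcal F$ we have $|c|\tIm z\le|cz+d|$ and $|d|\le2|cz+d|$. So $\tIm\gamma z\ge y$ implies $|cd|\le2/y$.

For fixed $z$, the value $G_\ell(\gamma z)$ depends only on $(c:d)\in\PP(\Z/\ell\Z)$. It is a primitive function of this point. Indeed, its fibre sums are values of the trace of $G_\ell$ to level $\ell/p$, and this trace vanishes because newforms are orthogonal to forms of lower level. We apply Lemma \ref{proj} for each $z$, integrate over $\mathcal F$, and use \eqref{norm} and the orthogonality of newforms. The result is
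\begin{equation}\label{strip}
\int_y^\infty\!\!\int_0^1|G|^2d\mu\ll(R^2+1/y)^{1+\eps}.
\end{equation}

If $\widehat G(n,v)$ denotes the $n$th Fourier coefficient of $x\mapsto G(x+iv)$, then
\[
\sum_fb_f\lambda_f(n)=n\int_0^\infty\widehat G(n,v)\frac{dv}{\sqrt v}.
\]
The range $v>(RN)^\eps/N$ contributes $O(1)$ to \eqref{dual}, by the exponential decay of $K_{\theta_f}$ and \eqref{density}. By Cauchy--Schwarz, Parseval's identity and \eqref{strip},
\[
\sum_n\Big|\int_y^{2y}\widehat G(n,v)\frac{dv}{\sqrt v}\Big|^2\ll y^2(R^2+1/y)^{1+\eps}.
\]
Minkowski's inequality over the dyadic values $y\le(RN)^\eps/N$ now gives \eqref{dual}.
\end{proof}

\subsection{Proof of Proposition \ref{propC}}
We first show that
\begin{equation}\label{moments}
\sum_{f\in\mathcal E(\ell)}\mathcal L(f)^4\ll\ell^{1+\eps},\qquad\sum_{\ell\le R}\sum_{f\in\mathcal E(\ell)}\mathcal L(f)^8\ll R^{2+\eps}.
\end{equation}
For $k=2,4$, repeated use of the Hecke relations gives
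\[
L(s,f)^k=\sum_{(j,\ell)=1}\sum_{n\ge1}\frac{c_k(n,j)\lambda_f(n)}{(nj^2)^s},
\]
where $c_k(n,j)\ll(nj)^\eps$ is independent of $f$ and $\ell$. Let $\ell\le R$ and $C=R(1+|\tau|)^2$. In the approximate functional equation for $L(s,f)^k$ (see \cite[Theorem 5.3]{IK}), truncate the sums at $C^{k/2+\eps}$ and write the weight as a Mellin integral. This gives
\[
|L(\tfrac12+i\tau,f)|^k\ll1+C^{O(\eps)}\sum_{j\le C^2}\frac1j\int_\R\Big|\sum_{nj^2\le C^{k/2+\eps}}\frac{c_k(n,j)\lambda_f(n)}{n^{\frac12+\eps+i\tau+iv}}\Big|e^{-v^2/2}dv.
\]
We square and sum over $f$. For $k=4$, Lemma \ref{levels} bounds the eighth moment of $L(\frac12+i\tau,f)$ over all $\ell\le R$ by $C^{2+O(\eps)}$. For $k=2$ and $R=\ell$, \eqref{DIls} and \eqref{norm} bound the fourth moment at level $\ell$ by $C^{1+O(\eps)}$. H\"older's inequality in $\tau$ yields \eqref{moments}.

For any $c>0$ we have $T^{\theta_f}\le\ell^{c\theta_f}(1+T/\ell^c)^{7/64}$. Taking $c=1$, and using \eqref{density} and \eqref{moments},
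\[
\mathcal C(\ell)\le\Big(1+\frac T\ell\Big)^{\frac7{64}}\Big(\sum_{f\in\mathcal E(\ell)}\mathcal L(f)^4\Big)^{\frac34}\Big(\sum_{f\in\mathcal E(\ell)}\ell^{4\theta_f}\Big)^{\frac14}\ll\ell^{1+\eps}\Big(1+\frac T\ell\Big)^{\frac7{64}}.
\]
Taking instead $c=5/2$ and the H\"older exponents $8/3$ and $8/5$,
\[
\mathcal C(\ell)\ll\ell^{\frac58+\eps}\Big(1+\frac T{\ell^{5/2}}\Big)^{\frac7{64}}\Big(\sum_{f\in\mathcal E(\ell)}\mathcal L(f)^8\Big)^{\frac38}.
\]
We square this, divide by $\ell$ and apply H\"older's inequality in $\ell$. By \eqref{moments},
\[
\sum_{R/2<\ell\le R}\frac{\mathcal C(\ell)^2}\ell\ll R^{\frac12+\eps}\Big(1+\frac T{R^{5/2}}\Big)^{\frac7{32}}\Big(\sum_{\ell\le R}\sum_{f\in\mathcal E(\ell)}\mathcal L(f)^8\Big)^{\frac34}\ll R^{2+2\eps}\Big(1+\frac T{R^{5/2}}\Big)^{\frac7{32}}.
\]
This proves Proposition \ref{propC}, and so completes the proof of all the results stated in the introduction.

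\end{document}
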